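\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\clO}{{\mathcal O}}
\newcommand{\eum}{{\mathfrak m}}
\newcommand{\euv}{{\mathfrak v}}
\newcommand{\lvF}{{\mathbb F}}
\newcommand{\lvP}{{\mathbb P}}
\newcommand{\lvQ}{{\mathbb Q}}
\newcommand{\lvZ}{{\mathbb Z}}
\newcommand{\ok}{{\overline k}}
\newcommand{\tk}{{\tilde k}}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{defrem}[theorem]{Definition/Remark}

\begin{document}

\title[The minimalistic $t$-birational Section Conjecture]
{An elementary proof of the minimalistic\\ $t$-birational Section Conjecture}
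\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pop's generalized and minimalistic forms of the
$t$-birational Section Conjecture. The rational point is written down directly:
a lifted section turns $t-f$ into a rational function of $t$ modulo $\ell$-th
powers, and the zero of that function is the value of $f$ at the point. The
proof uses neither commuting liftable pairs nor rigid elements. A separate
self-contained argument gives Pop's refinement for Galois extensions $\tk|k$
of the base field.
\end{abstract}

\maketitle

\section{Introduction/Motivation}

We first fix the objects that occur in the statements.

\begin{notations}\label{nota}
The following are used throughout.
\begin{itemize}
\item[-] $k$ is a field with separable closure $\ok$, and $\ell\neq\chr(k)$ is
an odd prime. One calls $k$ \emph{not $\ell$-closed} if $\ell$ divides $[\ok:k]$.
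\item[-] $X$ is a complete, normal, geometrically integral $k$-curve, and
\[
K=k(X),\qquad L=k(t),\qquad E=K(t).
\]
\item[-] For a field $F$, its absolute Galois group is $G_F$, and
$F^\times\!/\ell=F^\times\!/F^{\times\ell}$. A valuation $v$ of $F$ has ring
$\clO_v$, maximal ideal $\eum_v$ and value group $vF$.
\item[-] For a profinite group $G$ we have the closed subgroups
$G^{(a)}=G^\ell[G,G]$ and $G^{(c)}=(G^{(a)})^\ell[G^{(a)},G]$. For $\star=a,c$
and $F=k,K,L,E$ set
\[
\Pi^\star(F)=G_F/G_{F\ok}^{(\star)},\qquad
\Pi^a(X)=\pi_1(X)/\pi_1(X_{\ok})^{(a)}.
\]
In particular $\Pi^a(k)=G_k$. All canonical projections are denoted by $q$.
\end{itemize}
\end{notations}

\begin{defrem}\label{defs}
The terminology is that of \cite{Po}.
\begin{itemize}
\item[1)] A section $s$ of $G_K\to G_k$ is \emph{$t$-birationally liftable}
($t$-b.l.) if $q\circ s_t=s\circ q$ for some section $s_t$ of $G_E\to G_L$.
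\item[2)] A section $s$ of $\Pi^a(K)\to\Pi^a(k)$ is \emph{$t$-a.b.c.\
birationally liftable} if $q\circ s_t=s\circ q$ for some section $s_t$ of
$\Pi^c(E)\to\Pi^c(L)$. A section as in 1) induces such a section.
\item[3)] A section of $\pi_1(X)\to G_k$, resp.\ of $\Pi^a(X)\to\Pi^a(k)$, is
\emph{strongly} liftable in the respective sense if it is induced by a section
as in 1), resp.\ 2).
\item[4)] A section of any of these kinds is \emph{defined by} $x\in X(k)$ if its
image lies in a decomposition group above $x$.
\end{itemize}
\end{defrem}

\textsc{Grothendieck}'s section conjecture \cite{Gr} predicts that all sections
of $\pi_1(X)\to G_k$ come from $X(k)$ when $X$ is hyperbolic and $k|\lvQ$ is
finitely generated. Its birational variant (BSC) makes the same prediction for
$G_K\to G_k$. The BSC holds over $p$-adic fields by \textsc{Koenigsmann}
\cite{Ko}; for partial results over number fields see \textsc{Stix} \cite{St} and
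\textsc{Steklov} \cite{Sk}. The $t$-BSC concerns those sections which lift
birationally after base change to $k(t)$. It was proved for finitely generated
$k|\lvQ$ by \textsc{Bresciani} \cite{Be}. \textsc{Pop} then obtained the two
theorems below, see \cite[Theorems 1.3 and 1.7]{Po}. The purpose of this note is
to prove them by elementary means.

\begin{theorem}[{\bf Generalized $t$-BSC}]\label{gen}
Suppose that $k$ is perfect and not $\ell$-closed.
\begin{itemize}
\item[{\rm1)}] Each $t$-b.l.\ section of $G_K\to G_k$ is defined by exactly one
$x\in X(k)$.
\item[{\rm2)}] Each strongly $t$-b.l.\ section of $\pi_1(X)\to G_k$ is defined by
some $x\in X(k)$.
\end{itemize}
\end{theorem}

The main theorem is the following one, which needs far less Galois theoretical
input.

\begin{theorem}[{\bf Minimalistic $t$-BSC}]\label{main}
Suppose that $k$ is perfect and not $\ell$-closed.
\begin{itemize}
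\item[{\rm1)}] Each $t$-a.b.c.\ birationally liftable section of
$\Pi^a(K)\to G_k$ is defined by exactly one $x\in X(k)$.
\item[{\rm2)}] Each strongly $t$-a.b.c.\ birationally liftable section of
$\Pi^a(X)\to G_k$ is defined by some $x\in X(k)$.
\end{itemize}
\end{theorem}

In both theorems 2) follows from 1) by projection. Theorem~\ref{gen} follows from
Theorem~\ref{main} by the usual limit argument, as in \cite{Po}. Namely, let $s$
be $t$-b.l.\ and let $K_s$ be the fixed field of $\im(s)$. Then $s$ is a
$t$-b.l.\ section for each finite subextension of $K_s|K$, so Theorem~\ref{main}
singles out a $k$-rational place of each of them. These places are compatible
by uniqueness, and give a valuation of $K_s$ with residue field $k$. It has only
one prolongation to $K_s\ok=K^{\rm sep}$, which is therefore fixed by $\im(s)$.
The uniqueness of $x$ is inherited from Theorem~\ref{main}.

\medskip\noindent
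{\bf The method and earlier work.}
The proof in \cite{Po} starts from \textsc{Topaz}'s theorem on commuting liftable
pairs \cite{To}, which rests on the theory of rigid elements and the
Merkurjev--Suslin theorem. It attaches valuations of $E$ to the places of $L$,
compares their coarsenings over the finite extensions of $k$, and shows by
contradiction that one of them is non-trivial on $K$.

We construct the place of $K$ directly. By Kummer theory, $s_t$ gives a retraction
$r:E^\times\!/\ell\to L^\times\!/\ell$. One Steinberg relation shows that for
$f\in K$ the class $r(t-f)$ has at most one zero or pole $a$ on the affine line.
The same relation shows that $f\mapsto a$ is a place. A norm argument then puts
the whole image of $s$ into a decomposition group. Only textbook facts on Galois
cohomology in degrees $1$ and $2$ are quoted.

The class $r(t-f)$ is a mod $\ell$ version of \textsc{Bresciani}'s ``polynomial
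$t-s$'' \cite{Be}, which he identifies by means of the $p$-adic BSC. Passing to
finite extensions of $k$ whose multiplicative group is not $\ell$-divisible is
taken from \cite{Po}. That abelian-by-central quotients see the relations among
cup products is well known, cf.\ \cite{CEM}, and reading the Steinberg relation
as a collinearity goes back to \textsc{Bogomolov--Tschinkel} \cite{BT}. We prove
what we need of these facts, and no result of \cite{Be}, \cite{Po} or \cite{To}
is assumed.

\medskip\noindent
{\bf Plan of the paper.}
Section 2 sets up the retraction $r$, and Section 3 proves Theorem~\ref{main}.
Section 4, which is not needed for the theorems above, proves the
$\tk|k$-refinement \cite[Theorem 4.6]{Po}. Rigid elements appear only there.

\section{Sections and Kummer theory}

\subsection{The retraction given by a section}\label{setup}
With Section 4 in mind we allow a slightly more general situation; for
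Theorem~\ref{main} take $\tk=\ok$. Let $\tk|k$ be a Galois extension with
$\mu_\ell\subset\tk$, and from now on read Notations~\ref{nota} and
Definition/Remark~\ref{defs} with $\tk$ in place of $\ok$ in the groups
$\Pi^\star$. We suppose that $k$ is perfect and that $\ell$ divides the order of
$\Pi^a(k)$. We fix $s$ and $s_t$ as in Definition/Remark~\ref{defs},~2).

Call a finite Galois subextension $k'|k$ of $\tk|k$ \emph{admissible} if
$\mu_\ell\subset k'$ and $k'^\times\neq k'^{\times\ell}$.

\begin{fact}\label{adm}
Admissible extensions exist. A finite Galois subextension of $\tk|k$ containing
an admissible one is admissible.
\end{fact}

\begin{proof}
The fixed field of an $\ell$-Sylow group of $\Pi^a(k)$ lies in $\tk$, contains
$\mu_\ell$, and has a cyclic extension of degree $\ell$. So it contains an element
$c$ which is not an $\ell$-th power in $k_1=k(\mu_\ell,c)$. Now for any field $k_1$
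and $c\in k_1^\times\setminus k_1^{\times\ell}$, all the polynomials $T^{\ell^n}-c$
are irreducible, as $\ell$ is odd \cite[VI, 9.1]{La}. Hence no finite extension of
$k_1$ has an $\ell$-divisible multiplicative group. Both assertions follow.
\end{proof}

By a \emph{module} we mean a finite discrete $\lvF_\ell[G(\tk|k)]$-module $N$. A
cocycle $G_F\to N$ is a homomorphism on $G_{F\tk}$, so it factors through
$\Pi^a(F)$. Thus $H^1(F,N)=H^1(\Pi^\star(F),N)$ for $\star=a,c$, and pulling back
along $s_t$ and $s$ gives maps
\[
r:H^1(E,N)\to H^1(L,N),\qquad \rho:H^1(K,N)\to H^1(k,N).
\]
Since $s_t$ is a section, $r$ is left inverse to restriction from $L$ to $E$.
Since $s_t$ lifts $s$, one has $r(\xi_E)=\rho(\xi)_L$ for $\xi\in H^1(K,N)$. For
$N=\mu_\ell$ we obtain homomorphisms
\[
r:E^\times\to L^\times\!/\ell,\qquad \rho=r|_{K^\times}:K^\times\to k^\times\!/\ell,
\]
and $r|_{L^\times}$ is the natural projection. We write their targets additively.

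For a finite Galois subextension $k'|k$ of $\tk|k$, the sections $s,s_t$ restrict
to sections of the same kind for $X_{k'}$. The resulting maps $r,\rho$ ``over
$k'$'' are $G(k'|k)$-equivariant, and compatible with those over $k$ under
restriction.

\begin{lemma}\label{cup}
Let $N,N'$ be modules, $\xi\in H^1(E,N)$ and $\eta\in H^1(E,N')$. If
$\xi\cup\eta=0$ in $H^2(E,N\otimes N')$, then $r(\xi)\cup r(\eta)=0$ in
$H^2(L,N\otimes N')$.
\end{lemma}

\begin{proof}
Choose cocycles $\xi,\eta$ and a continuous cochain $c$ on $G_E$ with
\[
c(gh)=c(g)+g\,c(h)-\xi(g)\otimes g\,\eta(h).
\]
Put $G=G_{E\tk}$. For $g\in G$ and $h\in G^{(a)}$ this gives
$c(gh)=c(g)+c(h)=c(hg)$. So $c|_{G^{(a)}}$ is a homomorphism invariant under
conjugation by $G$, and it kills $G^{(c)}$. By the displayed identity, $c$ factors
through $\Pi^c(E)$. Now pull that identity back along $s_t$.
\end{proof}

\subsection{The Steinberg relation}
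For a valuation $\euv$ of $L$, composing $r$ with the projections gives
homomorphisms to $\lvF_\ell$-vector spaces
\[
\phi_\euv:E^\times\to L^\times\!/L^{\times\ell}(1+\eum_\euv),\qquad
\chi_\euv:E^\times\to \euv L/\ell .
\]
Here $\chi_\euv$ is a linear function of $\phi_\euv$, and $\phi_\euv(-1)=0$. If
$\kappa$ is the residue field of $\euv$, then $\kappa^\times\!/\ell$ embeds in the
target of $\phi_\euv$. For the valuation $v_P$ of a closed point $P$ of the
$t$-line we write $\phi_P,\chi_P$. Thus $\chi_P(y)\in\lvF_\ell$ is the order of
$r(y)$ at $P$. It vanishes for $y\in K^\times$, and it does not change on passing
to $k'$ and to a point above $P$.

\begin{lemma}\label{line}
Suppose that $\mu_\ell\subset k$. Let $\phi=\phi_\euv$, $\chi=\chi_\euv$, and let
$y,z\in E^\times$ be distinct.
\begin{itemize}
\item[{\rm1)}] If $\chi(y)\neq\chi(z)$, then $\phi(y\pm z)$ lies on the affine line
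through $\phi(y)$ and $\phi(z)$.
\item[{\rm2)}] If $\chi(y)=\chi(z)\neq\chi(y-z)$, then $\phi(y)=\phi(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
To 1): After dividing by $\pm z$, we have to show that $\chi(y)\neq0$ implies
$\phi(1-y)\in\lvF_\ell\,\phi(y)$. Let $a\in L^\times$ represent $r(y)$, and let
$\alpha^\ell=a$. Since $(y)\cup(1-y)=0$, Lemma~\ref{cup} gives
$(a)\cup r(1-y)=0$. This means that $r(1-y)$ is represented by the norm of an element
$\sum_{i=0}^{\ell-1}c_i\alpha^i$ of $L(\alpha)$, see \cite[\S4.7]{GS}. As
$\euv(a)\notin\ell\,\euv L$, the non-zero terms of this sum have distinct values.
If $c_j\alpha^j$ has the least value, the norm lies in $c_j^\ell a^j(1+\eum_\euv)$.

To 2): By 1), $\phi(y)$ lies on the line through $\phi(z)$ and $\phi(y-z)$. A point
of that line is determined by its $\chi$-value.
\end{proof}

\subsection{Recognizing decomposition groups}
For a closed point $x\in X$, let $\eum_x^n[t]$ be the set of polynomials with
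coefficients in $\eum_x^n$. By Hensel's lemma, the Kummer class of any
$u\in1+\eum_x$ vanishes on the decomposition groups above $x$.

\begin{lemma}\label{unique}
Over an admissible $k'$, at most one closed point $x'\in X_{k'}$ satisfies
$\rho(1+\eum_{x'})=0$. At most one closed point $x\in X$ has a decomposition
group containing $\im(s)$.
\end{lemma}

\begin{proof}
For $x'\neq x''$ one has $(1+\eum_{x'})(1+\eum_{x''})=(Kk')^\times$ by weak
approximation, while $\rho\neq0$ on $k'^\times$. If $x$ is as in the second
assertion, then some $x'$ above $x$ is as in the first.
\end{proof}

\begin{keylemma}\label{key}
Let $P$ be the zero of a monic irreducible $p\in k[t]$ of degree prime to $\ell$.
Let $x\in X$ be a closed point and $Z\subset\Pi^a(K)$ a decomposition group above
it. Suppose that, for some $n\geq1$, one has $\chi_P(F)\neq0$ for all
$F\in p+\eum_x^n[t]$.
\begin{itemize}
\item[{\rm1)}] If $N$ is a module and $\xi\in H^1(K,N)$ vanishes on $Z$, then
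$\rho(\xi)=0$.
\item[{\rm2)}] If $X_{\tk}$ has only one point above $x$, then $\im(s)$ lies in a
conjugate of $Z$.
\end{itemize}
\end{keylemma}

\begin{proof}
To 1): The class $\xi$ vanishes on an open subgroup containing $Z$, with fixed
field $K'$, say. The completion $K_x$ is a factor of
$K'\otimes_KK_x=K_x\times B$. For $e$ in this algebra, the norm of $1+e(p-1)$ is a
polynomial in $K_x[t]$ of bounded degree. It depends continuously on $e$, and
equals $p$ for $e=(1,0)$. Taking $e\in K'$ close to $(1,0)$, we get an
$F\in p+\eum_x^n[t]$ which is a norm from $K'(t)$.

The projection formula gives $\xi_E\cup(F)=0$, hence $\rho(\xi)_L\cup r(F)=0$ by
Lemma~\ref{cup}. The residue of the latter class at $P$ is
$\pm\chi_P(F)\,\rho(\xi)_{\kappa(P)}\in H^1(\kappa(P),N)$, see \cite[\S6.8]{GS}.
Since $\chi_P(F)\neq0$ and $[\kappa(P):k]$ is prime to $\ell$, we get $\rho(\xi)=0$.

To 2): Put $\Pi=\Pi^a(K)$, and let $V$ be the kernel of $\Pi\to G(\tk|k)$. It is
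abelian of exponent $\ell$, and $\Pi=VZ$ by hypothesis. Let $U\supset Z$ be an open
subgroup. Then $V\cap U$ is normal in $\Pi=VU$, and the module $N=V/(V\cap U)$
acts simply transitively on $\Pi/U$. The rule $gU=\xi(g)U$ defines a cocycle
$\xi:\Pi\to N$ vanishing on $U$. By 1), $\xi\circ s$ is a coboundary, which says
that $\im(s)$ has a fixed point in $\Pi/U$. By compactness it has one in
$\Pi/Z=\varprojlim\Pi/U$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

In this section $\tk=\ok$. In the first two subsections we work over an admissible
extension, which we again call $k$. Write $[b]\in k^\times\!/\ell$ for the class of
$b\in k^\times$. The ratio $(a-b)/(a'-b)$ takes every value in $k\setminus\{0,1\}$
as $b$ varies, so:
\[
\text{for $a\neq a'$ in $k$ there is $b\in k\setminus\{a,a'\}$ with
$[a-b]\neq[a'-b]$.}\tag{$\dagger$}
\]
For $a\in k$, let $\phi_a,\chi_a$ refer to the point $t=a$. Then
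$\phi_a|_{K^\times}=\rho$.

\subsection{The place}
Call $a\in\ok$ a \emph{value} of $f\in K$ if the order of $r(t-f)$ at $t=a$ is
prime to $\ell$. The only value of a constant $b\in k$ is $b$ itself.

\begin{proposition}\label{place}
Let $\eum=\{z\in K\mid 1+kz\subset\ker\rho\}$. Then $\clO=k+\eum$ is a valuation
ring of $K$ with maximal ideal $\eum$, and $a\in k$ is a value of $f\in K$ if and
only if $f-a\in\eum$.
\end{proposition}

\begin{proof}
\emph{Step 1. If $a\in k$ is a value of $f$ and not a value of $g$, then}
\[
\rho(f-g)=\phi_a(t-g)=\rho(a-g).\tag{$*$}
\]
Indeed, $\chi_a$ vanishes on $t-g$ and on $f-g$, but not on their difference $t-f$.
So the first equality is Lemma~\ref{line},~2). The second is the case $f=a$ of the
first.

\smallskip
\emph{Step 2. Each $f$ has at most one value, and it lies in $k$.}
Suppose that $a\neq a'$ are values of $f$. By Fact~\ref{adm} we may enlarge $k$ so
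that $a,a'\in k$. Then $(*)$ gives $[a-b]=\rho(f-b)=[a'-b]$ for all
$b\in k\setminus\{a,a'\}$, against $(\dagger)$. The second assertion follows, as the
set of values of $f$ is $G_k$-stable.

\smallskip
\emph{Step 3. The value of $f$ is $a$ if and only if $f-a\in\eum$. If $f$ has no
value, then $1/f\in\eum$.}
Since $1+(f-a)/(a-b)=(f-b)/(a-b)$, the condition $f-a\in\eum$ says that
\[
f\neq b\ \text{ and }\ \rho(f-b)=[a-b]\quad\text{for all } b\in k\setminus\{a\}.
\]
It holds if $a$ is the value of $f$, by $(*)$, and for at most one $a$, by
$(\dagger)$. If $f$ has no value, then $r(t-f)$ is the class of a constant. So
$\rho(f-b)=\phi_b(t-f)$ is independent of $b\in k$. In that case the condition holds
for no $a$, and $\rho(1-b/f)=0$ for all $b\in k$.

\smallskip
\emph{Step 4. The set $\eum$ is closed under sums and products.}
Clearly $k\eum=\eum$. Let $y,z\in\eum$. By Step 3, $0$ is a value of $y$ and not of
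$-1-z$, so $(*)$ gives $\rho(1+y+z)=\rho(1+z)=0$. Applying this to $by,bz$ for
$b\in k$ shows that $y+z\in\eum$. Next $y/(1+z)\in\eum$, because
\[
1+\frac{by}{1+z}=\frac{1+(z+by)}{1+z}\in\ker\rho .
\]
In particular $z'=-z/(1+z)$ lies in $\eum$, and so does $y/(1+z')=y+yz$. Hence
$yz\in\eum$.

\smallskip
Thus $\clO$ is a ring with ideal $\eum$, and $\clO/\eum=k$ since $-1\notin\eum$. By
Steps 2 and 3, each $f\in K$ satisfies $f\in\clO$ or $1/f\in\eum$.
\end{proof}

\subsection{Polynomials congruent to $t$}
It remains to check the hypothesis of Key Lemma~\ref{key} at the point $t=0$.

\begin{lemma}\label{poly}
One has $\chi_0(F)\neq0$ for all $F\in t+\eum[t]$.
\end{lemma}

\begin{proof}
Write $\phi=\phi_0$, $\chi=\chi_0$, and let a bar denote reduction modulo $\eum$.
We first show by induction on the degree that
\[
\phi(G)=[\overline G(0)]\quad\text{for all $G\in\clO[t]$ with $\overline G(0)\neq0$.}
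\]
In degree $0$ this holds because $\rho(1+\eum)=0$. So we may divide by $G(0)$ and
suppose that $G=1+tG_1$. For $b\in k^\times$ put $c=\overline G_1(0)-b$, and write
$G=(1+ct)+t(G_1-c)$. The summands have $\phi$-values $0$ and $\phi(t)+[b]$, by
induction. Lemma~\ref{line},~1) gives $\phi(G)=\chi(G)\big(\phi(t)+[b]\big)$. As
$b$ is arbitrary, $\chi(G)=0$, and so $\phi(G)=0$.

Now write $F=m+tG$ with $m\in\eum$ and $\overline G=1$, and suppose that $\chi(F)=0$.
Since $\chi(tG)=1$, we have $m\neq0$, and $\phi(F)=\phi(m)$ by Lemma~\ref{line},~2).
For $b\in k\setminus\{0,1\}$ consider
\[
y=m+bt=F-t(G-b).
\]
Here $\chi(y)\neq0$, because $-m/b$ has the value $0$. By Lemma~\ref{line},~1), the
line through $\phi(m)=\phi(F)$ and $\phi(y)$ contains both $\phi(t)+[b]$ and
$\phi(t)+[1-b]$. These two points have the same $\chi$-value, so $[b]=[1-b]$. This
contradicts $(\dagger)$.
\end{proof}

\subsection{Concluding the proof of Theorem~\ref{main}}
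Return to the original field $k$, and apply the above over an admissible $k'$. The
set $\eum\subset Kk'$ is $G(k'|k)$-stable, as $\rho$ is equivariant. Taking
invariants in $\clO=k'\oplus\eum$ gives $\clO\cap K=k\oplus(\eum\cap K)$. So
$\clO\cap K$ is the local ring of a point $x\in X(k)$. By Lemma~\ref{poly}, Key
Lemma~\ref{key} applies with $p=t$ and $n=1$, and shows that $x$ defines $s$.
Uniqueness is Lemma~\ref{unique}. \qed

\section{The $\tk|k$-quasi-minimalistic refinement}

\subsection{Setting and statement}
Let $\tk|k$ be Galois with $\mu_\ell\subset\tk$, and form the groups $\Pi^\star$ with
respect to $\tk$ as in \ref{setup}. Following \cite{Po}, a closed point $x\in X$
\emph{quasi-defines} a section if $\kappa(x)\cap\tk=k$ and the image of the section
lies in a decomposition group above $x$. The next theorem contains
\cite[Theorem 4.6]{Po}. In it, $k$ need not be perfect.

\begin{theorem}\label{refined}
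Suppose that $\ell$ divides the order of $\Pi^a(k)$.
\begin{itemize}
\item[{\rm1)}] Each $t$-a.b.c.\ birationally liftable section of
$\Pi^a(K)\to\Pi^a(k)$ is quasi-defined by exactly one closed point of $X$.
\item[{\rm2)}] Each strongly $t$-a.b.c.\ birationally liftable section of
$\Pi^a(X)\to\Pi^a(k)$ is quasi-defined by some closed point of $X$.
\item[{\rm3)}] For any section $s_X$ of $\Pi^a(X)\to\Pi^a(k)$ and any decomposition
group $Z\subset\Pi^a(X)$ above a closed point, $\im(s_X)\cap Z$ is open in
$\im(s_X)$.
\end{itemize}
\end{theorem}

Step 2 in the proof of Proposition~\ref{place} is no longer available, since a
value of $f$ need not lie in $\tk$. We shall verify the hypothesis of Key
Lemma~\ref{key} by means of a valuation of $E$ instead.

\subsection{Preparation for the proof of Theorem~\ref{refined}}
The first lemma is a case of the construction of \textsc{Ware} \cite{Wa} and
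\textsc{Arason--Elman--Jacob} \cite[Theorem 2.16]{AEJ}. For odd $\ell$ the proof is
short.

\begin{lemma}\label{aej}
Let $F$ be a field and $F^{\times\ell}\subset T\subset H\subset F^\times$ be subgroups
such that $1+y\in T\cup yT$ for all $y\in F^\times\setminus H$. Put
\[
M=\{y\in F^\times\setminus H\mid 1+y\in T\},\qquad
\clO=\{z\in F\mid 1+zM\subset T\}.
\]
Then $\clO$ is a valuation ring of $F$ with $\clO^\times\subset H$, and its maximal
ideal $\eum$ satisfies $M\subset\eum$ and $1+\eum\subset T$.
\end{lemma}

\begin{proof}
Note that $-1\in T$. If $y\in F^\times\setminus H$, then $y^2\notin H$, and exactly
one of $y,y^{-1}$ lies in $M$. One has $M=-M$: if $y\in M$ and $1-y\in yT$, then
$1-y^2$ lies in $yT$, which is disjoint from $T\cup y^2T$.

Let $y,y'\in M$. Then $1-yy'=(1+y)-y(1+y')$ lies in $T\cup yT$, and likewise in
$T\cup y'T$. If it were not in $T$, it would lie in $yT=y'T$. But then
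$yy'\notin H$, so it would also lie in $T\cup y^2T$, which is absurd. Hence
$1+MM\subset T$. So $M\subset\clO$, and $yy'\in M$ unless $yy'\in H$.

An element $z\in F^\times\setminus H$ lies in $\clO$ if and only if $z\in M$, since
otherwise $-z^{-1}\in M$. An element $z\in H$ lies in $\clO$ if and only if
$zM\subset M$. Further $MM\subset\clO$. Indeed, let $y,y',y''\in M$ with $yy'\in H$.
Then one of $yy''$, $y'y''$ is outside $H$, hence in $M$, and so $1+yy'y''\in T$.
These three statements show that $\clO$ is closed under products.

If $z\notin\clO$, then $z^{-1}\in M\cup MM\subset\clO$. This is clear for $z\notin H$.
For $z\in H$, pick $y\in M$ with $zy\notin M$ and write $z^{-1}=y\,(zy)^{-1}$.
Finally, for $y\in M$ one has $y/(1+y)\in-M=M$, so the identity
$1+(1+z)y=(1+y)\big(1+zy/(1+y)\big)$ gives $1+\clO\subset\clO$. As $-1\in\clO$, it
follows that $\clO$ is a valuation ring, with
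$M\subset\eum\subset\{0\}\cup M\cup MM$. This gives the remaining assertions.
\end{proof}

In the rest of this subsection we are in the situation of \ref{setup}, with $k$
admissible. Call a valuation $\euv$ of $L$ \emph{rigid} if $T=\ker\phi_\euv$ and
$H=\ker\chi_\euv$ satisfy the hypothesis of Lemma~\ref{aej}. If so, let $w_\euv$ be
the resulting valuation of $E$. The projective argument below is adapted from
\cite{BT} and \cite{To}.

\begin{lemma}\label{rigid}
Let $\euv$ be a valuation of $L$ with residue field $\kappa$.
\begin{itemize}
\item[{\rm1)}] If $1,b,1+b$ have distinct classes in $\kappa^\times\!/\ell$ for some
$b\in\kappa\setminus\{0,-1\}$, then $\euv$ is rigid.
\item[{\rm2)}] If $\kappa$ is a function field in one variable, then $\euv$ is rigid,
and every $\euv$-unit is a $w_\euv$-unit.
\end{itemize}
\end{lemma}

\begin{proof}
To 1): Lift $b$ to $L$, and omit the index $\euv$. If $\euv$ is not rigid, then by
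Lemma~\ref{line} there is $y$ with $\chi(y)\neq0$ and $\phi(1+y)=j\phi(y)$, where
$j\neq0,1$. Choose linear forms $\lambda,\mu$ such that $\lambda\chi(y)\neq0$ and
$0,\mu\phi(b),\mu\phi(1+b)$ are distinct. For $z\in E^\times$ put
\[
\Phi(z)=\big(1:\lambda\chi(z):\mu\phi(z)\big)\in\lvP^2(\lvF_\ell).
\]
If $\Phi(z)\neq\Phi(z')$, then $z\pm z'\neq0$, and $\Phi(z),\Phi(z'),\Phi(z\pm z')$
are collinear. This is clear if $\chi$ agrees on the three elements, and follows
from Lemma~\ref{line},~1) otherwise. In suitable new coordinates, the images of
$1,\,y,\,b,\,1+y,\,1+b$ are therefore
\[
(1:0:0),\quad(0:1:0),\quad(0:0:1),\quad(1:1:0),\quad(1:0:1).
\]
Suppose that $\Phi(z)=(m:1:0)$ and $\Phi(z+1)=(m+1:1:0)$. Intersecting two lines each
time, we find
\begin{align*}
\Phi(z+1+b)&=(m+1:1:1)&&\text{from}\quad(z+1)+b=z+(1+b),\\
\Phi(z+2+b)&=(m+2:1:1)&&\text{from}\quad(z+1+b)+1=(z+1)+(1+b),\\
\Phi(z+2)&=(m+2:1:0)&&\text{from}\quad(z+2+b)-b=(z+1)+1.
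\end{align*}
By induction $\Phi(y+m)=(m:1:0)$ for all integers $m\geq0$. So the image of $\Phi$
contains a whole line. This is impossible, as it misses the original line at
infinity.

To 2): Choose two inequivalent normalized discrete valuations $v_1,v_2$ of $\kappa$.
By weak approximation there is $b$ with $v_1(b)=v_2(1+b)=1$, so 1) applies. Suppose
that $w_\euv(u)>0$ for a $\euv$-unit $u$. Choose a $\euv$-unit $z$ such that the
residues satisfy $v_1(1+\bar u\bar z)=v_2(1+\bar u/\bar z)=1$. Then neither $1+uz$
nor $1+u/z$ lies in $T$. But one of $uz$, $u/z$ has positive $w_\euv$-value, a
contradiction. Applying this to $u^{-1}$ as well, we are done.
\end{proof}

Now fix a monic irreducible $p\in k[t]$ of degree prime to $\ell$. Let $P$ be its
zero and $\kappa=\kappa(P)=k(\theta)$, where $p(\theta)=0$.

\begin{proposition}\label{w}
There is a valuation $w$ of $E$ such that:
\begin{itemize}
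\item[{\rm(i)}] $w(ap)>0$ for all $a\in k^\times$, and $\chi_P(\clO_w^\times)=0$;
\item[{\rm(ii)}] the residue characteristic of $w$ is not $\ell$, and
$wk/\ell\to wE/\ell$ is injective.
\end{itemize}
\end{proposition}

\begin{proof}
We take $w=w_\euv$ for a rigid valuation $\euv$ which equals or refines $v_P$. Then
(i) holds, because $ap\in M$ and $\ker\chi_\euv\subset\ker\chi_P$.

\smallskip
\emph{Case 1. Each valuation of $k$ of residue characteristic $\neq\ell$ has
$\ell$-divisible value group.}
We claim that a valuation $v$ of $k$ with $1+\eum_v\subset k^{\times\ell}$ has
$v(\ell)=0$, so that $vk=\ell\,vk$. Suppose not, and let $0<v(c)\leq v(\ell)$. Write
$1+c=(1+y)^\ell$. Then $v(y)>0$ and $c-y^\ell\in\ell y\,\clO_v\subset c\,\eum_v$, so
$c\in k^{\times\ell}$. These elements $c$ generate the unit group of the valuation
ring $\clO_v[1/\ell]$, whose value group is $\ell$-divisible. Thus
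$k^\times=k^{\times\ell}$, a contradiction.

Next, $1,b,1+b$ are distinct in $k^\times\!/\ell$ for some $b$. Otherwise
Lemma~\ref{aej} with $T=H=k^{\times\ell}$ would give a $v$ as in the claim with
$\clO_v^\times\subset k^{\times\ell}$, and again $k^\times=k^{\times\ell}$. The three
classes stay distinct in $\kappa^\times\!/\ell$, so $\euv=v_P$ is rigid by
Lemma~\ref{rigid}. Since $k^\times\cap\ker\phi_P=k^{\times\ell}$, the claim applies to
$w|_k$ and gives (ii).

\smallskip
\emph{Case 2. Some valuation $v$ of $k$ has $v(\ell)=0$ and $vk\neq\ell\,vk$.}
The local degrees of $\kappa|k$ above $v$ add up to $\deg p$, and each is divisible
by the ramification index. So we can prolong $v$ to $\kappa$ with $(v\kappa:vk)$ prime
to $\ell$; then $vk/\ell=v\kappa/\ell$. If $h\in L^\times$ has leading term
$c\,(t-\theta)^n$ in $\kappa(\!(t-\theta)\!)$, put $\euv(h)=(n,v(c))$. This refines
$v_P$, and $\euv L=\lvZ\times v\kappa$, ordered lexicographically.

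For $\gamma\in v\kappa$, let $\zeta_\gamma$ be the restriction to $L$ of the Gauss
valuation of $\kappa(t)$ given by
$\sum c_i(t-\theta)^i\mapsto\min_i\big(v(c_i)+i\gamma\big)$. Its residue field is a
function field in one variable. For $h$ as above one has
$\zeta_\gamma(h)=v(c)+n\gamma$ for all large $\gamma$. Hence $\euv(h)>0$ implies
$\zeta_\gamma(h)>0$ for all large $\gamma$. And $\euv(h)\notin\ell\,\euv L$ implies
$\zeta_\gamma(h)\notin\ell\,v\kappa$ for some arbitrarily large $\gamma$, since each
coset of $\ell\,v\kappa\neq v\kappa$ is cofinal.

Let $\chi_\euv(y)\neq0$, and let $u\in k$ be a $v$-unit. By Lemma~\ref{line} there are
$j,j'\in\lvF_\ell$ and $h,h'\in\eum_\euv$ with
\[
r(1+y)=j\,r(y)+r(1+h),\qquad r(1+uy)=j'r(uy)+r(1+h').
\]
Choose $\zeta=\zeta_\gamma$ with $h,h'\in\eum_\zeta$ and $\chi_\zeta(y)\neq0$. Then
$\phi_\zeta(1+y)=j\phi_\zeta(y)$ and $\phi_\zeta(1+uy)=j'\phi_\zeta(uy)$. By
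Lemma~\ref{rigid},~2) we have $w_\zeta(uy)=w_\zeta(y)\neq0$. According to the sign of
this value, $j=j'=0$ or $j=j'=1$.

So $\euv$ is rigid, and $1+uM\subset T$ for every $v$-unit $u\in k$. Hence these $u$,
and in particular $\ell$, are units for $w=w_\euv$. Finally let $a\in k^\times$ with
$w(a)\in\ell\,wE$. Then $\chi_\euv(a)=0$, so $v(a)\in\ell\,vk$, and therefore
$w(a)\in\ell\,wk$.
\end{proof}

\begin{lemma}\label{ram}
Let $w$ be a valuation of $K\kappa$ of residue characteristic $\neq\ell$ such that
$wk/\ell\to w(K\kappa)/\ell$ is injective. Then $(w(K\kappa):wK)$ is prime to $\ell$.
\end{lemma}

\begin{proof}
Prolong $w$ to $K^{\rm sep}$, and let $I_F\subset G_F$ be the inertia groups for
$F=k,K,K\kappa$. By tame ramification theory \cite[\S5.3]{EP}, $I_F$ maps functorially
onto $\Hom(wF\otimes\lvQ_\ell/\lvZ_\ell,\mu_{\ell^\infty})$, with kernel of order prime
to $\ell$. So for $F\subset F'$, the map $wF/\ell\to wF'/\ell$ is injective if and only
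if the image of $I_{F'}$ in $I_F$ has index prime to $\ell$. By hypothesis this holds
for $k\subset K\kappa$. As $I_{K\kappa}$ contains the kernel of $I_K\to I_k$, the index
$(I_K:I_{K\kappa})$ is prime to $\ell$ too. Hence the finite group $w(K\kappa)/wK$ has
no $\ell$-torsion.
\end{proof}

Say that $\chi_P$ is \emph{continuous at} a closed point $x\in X$ if for each non-zero
$F_0\in k[t]$ there is $n\geq1$ such that $\chi_P$ is constant on $F_0+\eum_x^n[t]$.
Whether or not $k$ is admissible, this holds for at most one $x$. Indeed, by weak
approximation a polynomial can be close to $p$ at one point and close to $1$ at
another.

\begin{proposition}\label{cont}
If $\chi_P(t-f)\neq0$ for some $f\in K\setminus k$, then $\chi_P$ is continuous at some
closed point of $X$.
\end{proposition}

\begin{proof}
Take $w$ from Proposition~\ref{w}. Suppose that $p$ is a non-unit of the valuation
ring $K\clO_w=\bigcup_{g\in K^\times}g\,\clO_w$. Since $p$ is irreducible over $K$, this
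ring is then $K[t]_{(p)}$, and $t-f$ is a unit in it. So $w(t-f)$ lies in the value
group of the valuation that $w$ induces on $K[t]/(p)=K\kappa$. By (ii) and
Lemma~\ref{ram}, $(t-f)^m\in K^\times\clO_w^\times$ for some $m$ prime to $\ell$. By (i)
this gives $\chi_P(t-f)=0$, a contradiction.

Hence $w(g)\geq w(p)$ for some $g\in K^\times$. Let $w'$ be the coarsening of $w$ with
ring $k\clO_w$. It is trivial on $k$, and $w'(g)\geq w'(p)>0$ by (i). So $w'|_L$ is
equivalent to $v_P$, and $w'|_K$ is equivalent to the valuation $v_x$ of a closed point
$x$. Given $F_0$, put $n=(v_P(F_0)+1)\,v_x(g)$. For $F\in F_0+\eum_x^n[t]$ we get
$F/F_0\in1+\eum_{w'}\subset\clO_w^\times$, hence $\chi_P(F)=\chi_P(F_0)$.
\end{proof}

\subsection{Concluding the proof of Theorem~\ref{refined}}
To 1): Replace $k$ by its perfect closure and $X$ by the normalized base change. This
changes neither the Galois groups nor the closed points and their decomposition
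groups. Nor does it affect the condition $\kappa(x)\cap\tk=k$, which says that
$X_{\tk}$ has only one point above $x$. So we are in the situation of \ref{setup}.

Pick $f\in K\setminus k$. The divisor of $r(t-f)$ has degree $0$ modulo $\ell$; this is
dual to the relation among inertia generators used in \cite{Po}. So either
$\chi_P(t-f)\neq0$ at a finite point $P$ of degree prime to $\ell$, or
$\chi_\infty(t-f)=0$. In the latter case $\chi_\infty(1/t-1/f)=1$, and replacing $t,f$
by $1/t,1/f$ brings us to the former. Fix such a $P$.

For each admissible $k'$ there is a point $P'$ above $P$ whose degree over $k'$ is prime
to $\ell$. By Proposition~\ref{cont}, $\chi_{P'}$ is continuous at some $x'\in X_{k'}$.
Then $\chi_P=\chi_{P'}|_{E^\times}$ is continuous at the image $x\in X$ of $x'$, so $x$
does not depend on $k'$. Key Lemma~\ref{key},~1) over $k'$ gives $\rho(1+\eum_{x'})=0$.
By Lemma~\ref{unique} and the equivariance of $\rho$, the point $x'$ is fixed by
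$G(k'|k)$, and so it is the only point above $x$. As $\tk$ is the union of the
admissible $k'$, Key Lemma~\ref{key},~2) applies over $k$ and shows that $x$
quasi-defines $s$. Uniqueness is Lemma~\ref{unique}.

Assertion 2) follows from 1) by projection.

To 3): The kernel of $\Pi^a(X)\to\Pi^a(k)$ is an elementary abelian $\ell$-quotient of
$\pi_1(X_{\ok})$, hence finite. And $Z$ maps onto an open subgroup of $\Pi^a(k)$. So $Z$
is open in $\Pi^a(X)$. \qed

\section{Final comments/Open questions}

\noindent
1) \emph{Hilbertian base fields.} Section 3 uses $\tk=\ok$ only to enlarge $k$ in Step 2.
If $k$ is perfect and Hilbertian, this is unnecessary, because all values lie in $k$.
Indeed, work over an admissible field, and let $a\notin k$ be a value of $f$, with a
conjugate $a'\neq a$. Lemma~\ref{line},~2) at the closed point of $a$, applied to $t-b$
and $f-b$, shows that $a-b$ has the class $\rho(f-b)$ in $k(a)^\times\!/\ell$. So
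$(a-b)/(a'-b)$ is an $\ell$-th power in $k(a,a')$ for all $b\in k$. This is impossible,
since a Hilbert subset of a finite separable extension of $k$ contains a Hilbert subset
of $k$ \cite[\S12.2]{FJ}. Thus for such $k$, for instance for $k|\lvQ$ finitely
generated, Sections 2 and 3 alone prove Theorem~\ref{refined},~1) for every $\tk$, and
the point is \emph{$k$-rational}. Compare Question~1) in \cite[\S5]{Po}.

\smallskip\noindent
2) \emph{Higher dimension.} The proof of Proposition~\ref{place} and the descent from
$k'$ to $k$ apply to any regular extension $K|k$. Taking the fixed field $K_s$ for $K$,
one sees that over a perfect, not $\ell$-closed field, every $t$-b.l.\ section for a
function field of any dimension lies in a decomposition group of a $k$-valuation with
residue field $k$. Compare Question~4) in \cite[\S5]{Po}.

\smallskip\noindent
3) We leave open whether the point in Theorem~\ref{refined},~1) is $k$-rational for
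every perfect $k$ and every $\tk$.

\end{document}
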